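\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}

\title{Differential operators on the blow-up of a plane cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the blow-up of $\PP^3$ along a smooth plane cubic, a rational Fano threefold. We compute the ring of global differential operators of every line bundle on $X$ by a Fourier transform, and we deduce that it is never finitely generated and never noetherian. The same finiteness properties fail for the blow-up of $\PP^2$ in four collinear points.
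\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}

Let $L$ be a line bundle on a smooth complex variety $M$, and let $D(M,L)$ be the ring of global algebraic differential operators from $L$ to itself. We write $D(M)$ if $L$ is trivial. In the classical cases this ring is a finitely generated noetherian algebra. This holds for affine manifolds \cite[Chapter 15]{MR87}, for flag manifolds, where it is a quotient of an enveloping algebra \cite{BB81}, and for toric manifolds \cite{Mus94}.

The standard counterexample is due to Bernstein, Gelfand and Gelfand \cite{BGG72}: both properties fail for the cone over a smooth plane cubic, and hence for its smooth locus. Their argument is easily transplanted to the ruled surface compactifying this locus. For ruled surfaces of this type Denisi and H\"oring \cite[Theorem 1.4]{DH26} proved that the algebra of symmetric tensors $\bigoplus_k H^0(M,S^kT_M)$, which contains the symbols of differential operators, is not finitely generated. Such a commutative statement does not by itself decide anything about $D(M,L)$. A symmetric tensor need not be a symbol, and a finitely generated filtered algebra can have an infinitely generated associated graded algebra.

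All these counterexamples map onto an elliptic curve. To our knowledge the problem has remained open for the projective manifolds that are closest to the flag and toric cases.

\begin{question} \label{question}
Let $M$ be a Fano manifold, or a rational projective manifold. Is the ring $D(M)$ finitely generated? Is it noetherian?
\end{question}

We answer both parts in the negative, and we show that twisting by a line bundle does not help.

\begin{theorem} \label{thm:threefold}
Let $X$ be the blow-up of $\PP^3$ along a smooth plane cubic, and let $L$ be any line bundle on $X$. Then $D(X,L)$ is not a finitely generated $\C$-algebra, and it contains an infinite strictly increasing chain of two-sided ideals. In particular it is neither left nor right noetherian.
\end{theorem}

The threefold $X$ is Fano: it belongs to the family 2-28 of Mori and Mukai \cite{MM81}. Taking products we obtain examples in every higher dimension.

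\begin{corollary} \label{cor:all}
For every $n\geq 3$ there is a rational Fano manifold $M$ of dimension $n$ such that, for every line bundle $L$ on $M$, the ring $D(M,L)$ is not finitely generated, not left noetherian and not right noetherian.
\end{corollary}

\subsection{Strategy of proof}

We view the plane of the cubic as the plane at infinity of $V=\C^3$. Then $D(X,L)$ is a subalgebra of the Weyl algebra $D(V)$, and it is graded by the Euler vector field $\theta$. As in \cite{BGG72}, we show that all weights have the same sign, that the part of weight zero is $\C[\theta]$, and that some other graded piece is not a finite $\C[\theta]$-module.

If we replace $\C^3$ by $\C^2$, homogeneous operators are families of ordinary differential operators. The three statements can then be checked with the Fuchs relation and a dimension count. This gives a rational example in dimension two, which is the smallest possible dimension since $D(\PP^1,L)$ is a quotient of the enveloping algebra of $\mathfrak{sl}_2$.

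\begin{theorem} \label{thm:surface}
Let $S$ be the blow-up of $\PP^2$ in four distinct collinear points, and let $L$ be any line bundle on $S$. Then $D(S,L)$ is not a finitely generated $\C$-algebra, and it contains an infinite strictly increasing chain of two-sided ideals.
\end{theorem}

For the threefold we pass to the dual space. Let $\Delta\in\C[V^*]$ be the equation of the dual curve of the cubic. We will see that the Fourier transform induces an isomorphism
\begin{equation} \label{eqn:intro}
D(X,L)\ \simeq\ D(V^*)\cap \Delta^{c}\,D(V^*)\,\Delta^{-c},
\end{equation}
where $c\in\frac12+\Z$ depends on $L$, and $c=-\frac32$ if $L$ is trivial. The main step is Proposition \ref{prop:key}, which we prove by integrating over short chords of the cubic. This is a local and explicit form of the relation between the Radon and Fourier transforms \cite{Bry86}.

The gain is that the dual plane is the quotient of an abelian surface $A$ by the symmetric group $\mathfrak S_3$, with branch curve $\Delta=0$ (the case $A_2$ of \cite{Loo76}). The right hand side of \eqref{eqn:intro} therefore behaves like a ring of invariant operators on a cone over $A$. Local conditions of this kind are familiar from the theory of quasi-invariants \cite{BEG03}. Symbols become functions on the cotangent bundle of the punctured cone, and we show that the only such functions of weight zero are polynomials in the moment map. In positive weight, vanishing of cohomology on $A$ provides operators of arbitrarily large order.

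\section{Notation and basic facts}

All varieties are defined over $\C$. Differential operators on a variety are algebraic, but we use holomorphic coordinates to test whether their coefficients have poles. For a vector space $V$ we denote by $\mathbf P(V)$ the space of lines in $V$.

\subsection{Reminder on differential operators}

Let $P$ be a differential operator with meromorphic coefficients, let $g\neq0$ be a meromorphic function, and let $c\in\C$. The operator $g^{-c}Pg^c$ is obtained from $P$ by replacing every vector field $\partial$ by $\partial+c\,\partial(g)/g$. Its coefficients are meromorphic and depend polynomially on $c$.

\begin{fact} \label{fact:regular}
An operator with meromorphic coefficients is holomorphic at a point if and only if it maps every monomial in a system of local coordinates to a holomorphic germ. Indeed the coefficients can be recovered inductively from these images.

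On a smooth variety $M$ the operators of order at most $k$ form a vector bundle, so the poles of a rational operator form a divisor. If $L=\sO_M(G)$, then $D(M,L)$ consists of the rational operators $P$ such that $gPg^{-1}$ is regular for every local equation $g$ of $G$.
\end{fact}

The following criterion is the formal part of the argument of \cite{BGG72}.

\begin{lemma} \label{lemma:criterion}
Let $R=\bigoplus_{m\geq0}R_m$ be a graded $\C$-algebra such that $R_0=\C[\theta]$ and $[\theta,\cdot\,]$ acts on every $R_m$ by a scalar. Suppose that some $R_m$ is not a finitely generated $\C[\theta]$-module. Then $R$ is not finitely generated, and it contains an infinite strictly increasing chain of two-sided ideals.
\end{lemma}

\begin{proof}
The left and the right $\C[\theta]$-submodules of $R_m$ coincide. Choose an infinite strictly increasing chain $(N_j)$ of them. Then the subspaces $N_j\oplus\bigoplus_{i>m}R_i$ form the required chain of ideals.

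If $R$ were finitely generated, it would be generated by $\theta$ and finitely many homogeneous elements of positive degree. The finitely many words of degree $m$ in the latter would generate the $\C[\theta]$-module $R_m$, a contradiction.
\end{proof}

\subsection{Expansion along a divisor}

Let $(t,z)$ be local coordinates on a complex manifold, where $z$ stands for a possibly empty list of variables, and set $\vartheta:=t\partial_t$. Let $P$ be a holomorphic operator of order at most $k$. Using $t^j\partial_t^j=\vartheta(\vartheta-1)\cdots(\vartheta-j+1)$ and the Taylor expansion of the coefficients in $t$ we can write
\begin{equation} \label{eqn:expansion}
P=\sum_{l\leq k}t^{-l}q_l(\vartheta).
\end{equation}
Here $q_l$ is a polynomial whose coefficients are differential operators in $z$, and $q_l(\vartheta)$ has order at most $k$. For $a\in\C$ and a function $h=h(z)$ we have
\begin{equation} \label{eqn:action}
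P(t^ah)=\sum_{l\leq k} t^{a-l}q_l(a)h.
\end{equation}

\begin{lemma} \label{lemma:exponents}
Let $c\in\C$ and $m\in\Z$.
\begin{enumerate}[\rm(a)]
\item We have $q_l(i)=0$ for all integers $0\leq i<l$.
\item The operator $t^{m-c}Pt^c$ is holomorphic if and only if $q_l(c+i)=0$ for all $l$ and all integers $0\leq i<l-m$.
\item If the condition in {\rm(b)} holds and $c\notin\Z$, then $q_l$ is divisible by a monic polynomial in $\C[\vartheta]$ of degree at least $2l-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a) and (b) follow from \eqref{eqn:action} and Fact \ref{fact:regular}. If $c\notin\Z$, they provide $\max(l,0)+\max(l-m,0)$ distinct roots of $q_l$, which proves (c).
\end{proof}

\subsection{Cones over abelian varieties}

Let $N$ be an ample line bundle on an abelian variety $A$, and let $Y$ be the complement of the zero section in the total space of $N^{-1}$. The group $\C^*$ acts on $Y$, and the functions of weight $m$ are the sections of $N^m$. We denote by
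$$
\mu\colon T^*Y\to\C
$$
the moment map, that is, the symbol of the vector field generating the action. The invariant vector fields on $Y$ form a vector bundle $\sA$ on $A$, given by the Atiyah extension
\begin{equation} \label{eqn:atiyah}
0\to\sO_A\to\sA\to T_A\to0.
\end{equation}

The next lemma is the analogue for abelian varieties of the computation in \cite{BGG72}. For its first part we write down the deck transformations in terms of a factor of automorphy, as is done for canonical extensions in \cite[Section 4]{DH26}.

\begin{lemma} \label{lemma:cone}
With this notation the following holds.
\begin{enumerate}[\rm(a)]
\item A regular function on $T^*Y$ of negative weight is zero. A regular function of weight zero is a polynomial in $\mu$.
\item Let $m\geq1$ and $\kappa\in H^0(A,S^kT_A\otimes N^m)$. Then there is an operator $Q\in D(Y)$ of weight $m$ and order at most $k$ such that, for every $s\in\Z$, the induced operator $N^s\to N^{s+m}$ has $k$-th order symbol $\kappa$.
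\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions of weight $m$ that are homogeneous of degree $k$ on the cotangent spaces are the sections of $S^k\sA\otimes N^m$. Since $T_A$ is trivial, \eqref{eqn:atiyah} shows that this bundle is an iterated extension of copies of $N^m$. Thus it has no sections for $m<0$.

For $m=0$ write $A=\C^g/\Lambda$. By the Appell--Humbert theorem \cite[Chapter 2]{BL04} the bundle $N$ has a factor of automorphy
$$
b_\lambda(z)=\chi(\lambda)\exp\big(\pi H(z,\lambda)+\tfrac\pi2H(\lambda,\lambda)\big),
$$
where $H$ is a positive definite hermitian form, linear in the first variable. Hence $Y$ is the quotient of $\C^g\times\C^*$ by $\lambda\cdot(z,\tau)=(z+\lambda,b_\lambda(z)^{-1}\tau)$. Write a covector as $\zeta+\mu\,d\tau/\tau$ with $\zeta\in(\C^g)^*$. Then
$$
\lambda\cdot(z,\zeta,\mu)=\big(z+\lambda,\ \zeta+\pi\mu H(\cdot,\lambda),\ \mu\big).
$$

A function of weight zero is an invariant holomorphic function $F(z,\zeta,\mu)$ that is polynomial in $(\zeta,\mu)$. Write $F=F_d+F_{d-1}+\cdots$, where $F_i$ is homogeneous of degree $i$ in $\zeta$ and $F_d\neq0$. The coefficients of $F_d$ are periodic, so $F_d$ does not depend on $z$. Suppose that $d\geq1$. Comparing the terms of degree $d-1$ gives
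$$
F_{d-1}(z+\lambda,\zeta,\mu)-F_{d-1}(z,\zeta,\mu)=-\pi\mu\,\partial_{H(\cdot,\lambda)}F_d(\zeta,\mu)
\qquad\forall\ \lambda\in\Lambda,
$$
where the derivative is taken with respect to $\zeta$. Thus the $z$-derivatives of $F_{d-1}$ are periodic, and $F_{d-1}$ is affine in $z$. The left hand side is therefore $\C$-linear in $\lambda$, while the right hand side is antilinear. Since $\Lambda$ spans $\C^g$ over $\R$, both sides vanish. As $H$ is nondegenerate, $F_d$ does not depend on $\zeta$, a contradiction. Hence $d=0$ and $F\in\C[\mu]$.

(b) In a local trivialisation, an operator of weight $m$ and order at most $k$ has the form
$$
\tau^m\sum_{|I|+j\leq k}a_{I,j}(z)\,\partial_z^I\,(\tau\partial_\tau)^j.
$$
These operators form a vector bundle $\sD^k_m$ on $A$, which is filtered with quotients $S^i\sA\otimes N^m$ for $0\leq i\leq k$. On sections of $N^s$ the field $\tau\partial_\tau$ acts by the scalar $s$. Thus the $k$-th order symbol of the induced operator is the image under the natural surjection
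$$
\sD^k_m\to S^k\sA\otimes N^m\to S^kT_A\otimes N^m.
$$
The kernel of this map is an iterated extension of copies of $N^m$. Since $H^1(A,N^m)=0$ for $m\geq1$, the map is surjective on global sections.
\end{proof}

\section{Differential operators on the blow-up}

\begin{setup} \label{setup:blowup}
Let $V=\C^n$ with $n\geq2$ and coordinates $x_1,\dots,x_n$. Write $\PP^n=V\cup H$, where $H=\mathbf P(V)$ is the hyperplane at infinity. Let $Z\subset H$ be a smooth hypersurface with components $Z_i$, and let
$$
X\to\PP^n
$$
be the blow-up along $Z$. We denote by $E_i$ the exceptional divisors and by $H'$ the strict transform of $H$. These divisors are the components of $X\setminus V$, so every line bundle on $X$ is of the form
$$
L=\sO_X\Big(aH'+\sum e_iE_i\Big),\qquad a,e_i\in\Z.
$$

Let $B\subset D(V)$ be the subalgebra of operators that are regular, as operators on $L$, at the generic point of every $E_i$. Thus $D(X,L)\subset B$. We say that $P\in D(V)$ has \emph{weight $m$} if it lowers the degree of homogeneous polynomials by $m$. For the Euler field $\theta=\sum x_i\partial_{x_i}$ this means $[\theta,P]=-mP$. The homotheties of $V$ extend to $X$ and preserve the $E_i$. Hence $B=\bigoplus_m B_m$ is graded by the weight and contains $\theta$.
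\end{setup}

Let $P\in D(V)$ have weight $m$. For a local function $g$ on the chart $\{x_n\neq0\}\subset H$ we can write
\begin{equation} \label{eqn:Ps}
P(x_n^sg)=x_n^{s-m}P_s(g).
\end{equation}
Here $P_s$ is a regular differential operator on this chart whose coefficients are polynomials in $s$. The family $(P_s)_{s\in\C}$ determines $P$.

\begin{lemma} \label{lemma:blowup}
In the Setup \ref{setup:blowup}, choose on every $Z_i$ a point with $x_n\neq0$, and a local equation $u_i$ of $Z\subset H$ at this point.
\begin{enumerate}[\rm(a)]
\item An operator $P\in D(V)$ of weight $m$ belongs to $B$ if and only if, for every $i$, the operator
$$
u_i^{\,m-(s-e_i)}\,P_s\,u_i^{\,s-e_i}
$$
is holomorphic at the chosen point for all $s\in\C$. It suffices to check this for infinitely many $s$.
\item If $B_m=0$ for all $m<0$, then $D(X,L)=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polar part of the displayed operator is polynomial in $s$, which proves the last assertion.

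We drop the index $i$, complete $u$ to local coordinates $(\xi,u)$ on $H$, and denote by $\sO$ the ring of holomorphic germs. Set $y:=1/x_n$ and $v:=u/y$. Then $(\xi,y,v)$ are local coordinates on $X$ at a point of $E\setminus H'$, and $E=\{y=0\}$. Thus $P$ is regular along $E$ as an operator on $L$ if and only if $P':=y^ePy^{-e}$ is holomorphic at this point. The operator $P'$ satisfies \eqref{eqn:Ps} with $P'_s=P_{s+e}$.

For $g\in\sO$ and $s\in\Z$ the function
$$
x_n^sg=y^{-s}g(\xi,yv)
$$
is holomorphic if and only if $g\in u^s\sO$. Every monomial in $(\xi,y,v)$ is of this form. By Fact \ref{fact:regular} the operator $P'$ is therefore holomorphic if and only if
$$
P'_s(\sO\cap u^s\sO)\subset u^{s-m}\sO\qquad\forall\ s\in\Z.
$$
This condition holds if $u^{m-s}P'_su^s$ is holomorphic for all $s$. Conversely it implies that $u^{m-s}P'_su^s$ is holomorphic for all integers $s\geq0$, hence for all $s$.

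(b) The operators of nonnegative weight are spanned by the monomials $x^I\partial_x^J$ with $|I|\leq|J|$. By induction on the order they are polynomials in the vector fields $\partial_{x_j}$ and $x_i\partial_{x_j}$. These extend to vector fields on $\PP^n$ that are tangent to $H$, so they act on $L$ at the generic point of $H'$. Hence an element of $B$ has no pole on $X$.
\end{proof}

This description is enough to treat the rational surface.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
We are in the Setup \ref{setup:blowup} with $n=2$. We use the coordinate $z=x_1/x_2$ on $H\simeq\PP^1$ and can assume that $Z=\{a_1,\dots,a_4\}\subset\C$. By Lemma \ref{lemma:blowup}(b) and Lemma \ref{lemma:criterion} it suffices to prove the following two claims.

\emph{Claim 1. We have $B_m=0$ for $m<0$, and $B_0=\C[\theta]$.}

Let $P\in B_m$ with $m\leq0$, and let $s$ be an irrational number such that $P_s\neq0$. Denote by $k$ the order of $P_s$ and by $c_0\in\C[z]$ its leading coefficient. Formula \eqref{eqn:Ps} in the chart $x_1\neq0$ shows that $z^{m-s}P_sz^s$ is regular at $z=\infty$. Hence
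$$
\deg c_0\leq 2k-m.
$$
Let $\nu_i$ be the vanishing order of $c_0$ at $a_i$, and consider the expansion \eqref{eqn:expansion} of $P_s$ for $t=z-a_i$. The polynomial $q_{k-\nu_i}$ has degree $k$. By Lemma \ref{lemma:blowup} we can apply Lemma \ref{lemma:exponents}(c) with $c=s-e_i$, and we get $k\geq 2(k-\nu_i)-m$. Thus $\nu_i\geq(k-m)/2$ and
$$
2k-2m\leq\nu_1+\dots+\nu_4\leq\deg c_0\leq2k-m.
$$
This forces $m=0$, which proves the first statement. Moreover $k=2j$ is even and $c_0$ is a constant multiple of $\prod(z-a_i)^j$.

Suppose that $j\geq1$. At the point $a_i$ Lemma \ref{lemma:exponents} shows that $q_l=0$ for $l>j$, and that the roots of $q_j$ are
$$
0,\ \dots,\ j-1,\qquad s-e_i,\ \dots,\ s-e_i+j-1.
$$
Thus $a_i$ is a regular singular point of $P_s$ with these exponents. Since $\deg c_0=2k$, the point $\infty$ is an ordinary point of $z^{-s}P_sz^s$. Hence the exponents of $P_s$ at $\infty$, with respect to $1/z$, are $-s,1-s,\dots,k-1-s$. There is no other singular point.

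The Fuchs relation states that for a Fuchsian operator of order $k$ on $\PP^1$ whose singular points lie in a set of $d$ points, the exponents at these points add up to $(d-2)k(k-1)/2$. With $d=5$ we obtain
$$
4j(j-1)+j\Big(4s-\sum e_i\Big)+j(2j-1)-2js=3j(2j-1),
$$
that is, $2s=2+\sum e_i$. This is impossible since $s$ is irrational. Thus $P_s$ is a constant for every irrational $s$, and $P\in\C[\theta]$.

\emph{Claim 2. The $\C[\theta]$-module $B_1$ has infinite rank.}

Let $k=2j+1$. Consider the monomials $M_\nu=x^I\partial_x^J$ with $|J|=|I|+1\leq k$ that do not contain both $x_2$ and $\partial_{x_2}$. There are $2i$ of them with $|J|=i$, hence $k(k+1)$ in total. They are linearly independent over $\C[\theta]$. Indeed, for a monomial order on symbols in which $x_2\partial_{x_2}$ is the leading term of $\theta$, the products $M_\nu\theta^i$ have distinct leading terms.

We look for elements of $B_1$ of the form
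$$
P=\sum_\nu M_\nu\,\varphi_\nu(\theta),\qquad\text{so that}\qquad P_s=\sum_\nu\varphi_\nu(s)\,(M_\nu)_s.
$$
By Lemma \ref{lemma:blowup} and Lemma \ref{lemma:exponents}(b), the condition at $a_i$ is that
$$
q_l(s-e_i+h)=0\qquad\text{for } 1\leq l\leq k \text{ and } 0\leq h<l-1.
$$
These are linear equations for the $\varphi_\nu$ over the field $\C(s)$. For fixed $l$ there are $l-1$ of them. By Lemma \ref{lemma:exponents}(a) the polynomial $q_l$ lies in a space of dimension $k-l+1$. Hence the system at $a_i$ has rank at most
$$
\sum_{l=1}^{k}\min(l-1,k-l+1)=j(j+1).
$$
After clearing denominators we see that the rank of $B_1$ is at least
$$
(2j+1)(2j+2)-4j(j+1)=2j+2.
$$
Since $j$ is arbitrary, this proves the claim.
\end{proof}

\section{Fourier transform of the ring of differential operators}

\begin{setup} \label{setup:cubic}
In the Setup \ref{setup:blowup}, let $n=3$ and let $Z\subset H$ be a smooth cubic. We write $L=\sO_X(aH'+eE)$ and set
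$$
c:=-e-\tfrac32.
$$
Let $p_1,p_2,p_3$ be the dual coordinates on $V^*$, and let $\Delta\in\C[V^*]$ be the irreducible sextic defining the dual curve of $Z$. The Fourier transform is the isomorphism
$$
D(V)\to D(V^*),\quad P\mapsto\widehat P,\qquad x_i\mapsto-\partial_{p_i},\quad\partial_{x_i}\mapsto p_i.
$$
We say that $Q\in D(V^*)$ has \emph{weight $m$} if it raises the degree by $m$, so that the Fourier transform preserves the weight. We set
$$
B^*:=\{Q\in D(V^*)\ |\ \Delta^{-c}Q\Delta^c\in D(V^*)\}.
$$
This is a graded subalgebra containing the Euler field $\theta^*=\sum p_i\partial_{p_i}$.
\end{setup}

This section is devoted to the comparison of $B$ and $B^*$.

\begin{proposition} \label{prop:key}
In the Setup \ref{setup:cubic}, the Fourier transform induces an isomorphism of graded algebras $B\simeq B^*$.
\end{proposition}

Both algebras are defined by a condition along an irreducible divisor, so we can work near one point of $Z$ and its tangent line.

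\begin{notation} \label{notation:local}
Fix a point $z_0\in Z$ which is not a flex. We choose the linear coordinates such that $z_0=[0:0:1]$ and the tangent line at $z_0$ is $x_2=0$. In the affine coordinates $\xi=x_1/x_3$ and $\eta=x_2/x_3$ the curve $Z$ has the local equation
$$
u:=\eta-\gamma(\xi),\qquad\gamma(0)=\gamma'(0)=0,\quad\gamma''(0)\neq0.
$$
We denote by $\sO$ the ring of holomorphic germs at $z_0\in H$.

On the dual plane we use $\alpha=-p_1/p_2$ and $\beta=-p_3/p_2$, so that $(\alpha,\beta)$ is the line $\eta=\alpha\xi+\beta$. We denote by $\check\sO$ the ring of holomorphic germs at $\alpha=\beta=0$. Define $\xi_\alpha$ by $\gamma'(\xi_\alpha)=\alpha$, and set
$$
t:=\beta+\alpha\xi_\alpha-\gamma(\xi_\alpha).
$$
The function $\gamma(\xi)-\gamma(\xi_\alpha)-\alpha(\xi-\xi_\alpha)$ is the product of $(\xi-\xi_\alpha)^2$ and a unit. Thus it has a holomorphic square root $w$, and we can solve for $\xi=\xi(w,\alpha)$, with $\xi(0,\alpha)=\xi_\alpha$. On the line $(\alpha,\beta)$ we have
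\begin{equation} \label{eqn:morse}
u=t-w^2.
\end{equation}

The pair $(\alpha,t)$ is a system of local coordinates in which $\partial_\beta=\partial_t$. The tangent line at $z_0$ meets $Z$ transversally in its third point, so a nearby line is tangent to $Z$ if and only if $t=0$. Hence $\Delta/t$ is a unit near $(0,1,0)\in V^*$.

If $Q\in D(V^*)$ has weight $m$, we define operators $Q_\sigma$, depending polynomially on $\sigma\in\C$, by
$$
Q\big(p_2^\sigma h(\alpha,\beta)\big)=p_2^{\sigma+m}Q_\sigma(h).
$$
The operator $\Delta^{-c}Q\Delta^c$ has poles at most along the irreducible surface $\Delta=0$. Thus $Q\in B^*$ if and only if $t^{-c}Q_\sigma t^c$ is holomorphic for all $\sigma$. Equivalently,
\begin{equation} \label{eqn:dualcondition}
Q\in B^*\quad\Longleftrightarrow\quad Q_\sigma(t^c\check\sO)\subset t^c\check\sO\ \text{ for infinitely many }\sigma.
\end{equation}
\end{notation}

By \eqref{eqn:morse} the line $(\alpha,\beta)$ meets $Z$ near $z_0$ in the two points $\xi_\pm=\xi(\pm\sqrt t,\alpha)$. For $g\in\sO$ and an integer $s\geq0$ we set
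$$
J(g):=\int_{\xi_-}^{\xi_+}g(\xi,\alpha\xi+\beta)\,d\xi,\qquad R_s(g):=\partial_\beta^{\,s+2}J(g),
$$
where $g$ is written in the coordinates $(\xi,\eta)$. The integral $J(g)$ is a holomorphic function of $(\alpha,\sqrt t)$.

\begin{lemma} \label{lemma:leading}
For all integers $j,s\geq0$ the map $R_s$ sends $u^j\sO$ to $t^{j-s-3/2}\check\sO$, and it induces a bijection
$$
u^j\sO/u^{j+1}\sO\ \longrightarrow\ t^{j-s-3/2}\check\sO\,/\,t^{j-s-1/2}\check\sO.
$$
\end{lemma}

\begin{proof}
Let $g=u^jg_0(\xi,u)$. Using \eqref{eqn:morse} and the substitution $w=\rho\sqrt t$ we find $J(g)=t^{j+1/2}h$, where
$$
h=\int_{-1}^1(1-\rho^2)^j\,g_0\big(\xi(\rho\sqrt t,\alpha),\,t(1-\rho^2)\big)\,\frac{\partial\xi}{\partial w}(\rho\sqrt t,\alpha)\,d\rho.
$$
This function is even in $\sqrt t$, so $h\in\check\sO$. Moreover
$$
h|_{t=0}=g_0(\xi_\alpha,0)\cdot\frac{\partial\xi}{\partial w}(0,\alpha)\cdot\int_{-1}^1(1-\rho^2)^j\,d\rho.
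$$
The last two factors are units, and $\alpha\mapsto\xi_\alpha$ is a local biholomorphism. Hence $J$ induces a bijection from $u^j\sO/u^{j+1}\sO$ to $t^{j+1/2}\check\sO/t^{j+3/2}\check\sO$. Each application of $\partial_\beta=\partial_t$ lowers the exponent by one and multiplies the leading coefficient by an element of $\frac12+\Z$, which is nonzero.
\end{proof}

\begin{lemma} \label{lemma:intertwine}
Let $P\in D(V)$ have weight $m$ and order at most $k$, where $m\leq k$. For every integer $s\geq k$ and every $g\in u^{k+1}\sO$ we have
$$
R_{s-m}(P_sg)=\widehat P_{-s-3}(R_sg).
$$
\end{lemma}

\begin{proof}
In this proof partial derivatives refer to the coordinates $(\xi,\eta)$ and $(\alpha,\beta)$. The operator $P$ is a linear combination of monomials $x^I\partial_x^K$ with $|K|\leq k$. If we apply their factors to $x_3^sg$ one at a time, the degree stays nonnegative and the function keeps vanishing along $Z$. Thus it suffices to prove the formula for $g\in u\sO$ and for the six generators of $D(V)$. For these we have
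$$
\begin{array}{c|cccccc}
P & x_1 & x_2 & x_3 & \partial_{x_1} & \partial_{x_2} & \partial_{x_3}\\ \hline
P_s & \xi & \eta & 1 & \partial_\xi & \partial_\eta & s-\xi\partial_\xi-\eta\partial_\eta\\
\widehat P_\sigma & \partial_\alpha & \alpha\partial_\alpha+\beta\partial_\beta-\sigma & \partial_\beta & -\alpha & 1 & -\beta
\end{array}
$$

Since $g$ vanishes at both ends of the chord, no boundary terms appear when we differentiate $J(g)$, and the integral of $\frac{d}{d\xi}g(\xi,\alpha\xi+\beta)$ is zero. This gives the first three of the identities
\begin{align*}
J(\partial_\eta g)&=\partial_\beta J(g), & J(\partial_\xi g)&=-\alpha\,\partial_\beta J(g),\\
\partial_\beta J(\xi g)&=\partial_\alpha J(g), & J(\eta g)&=\alpha J(\xi g)+\beta J(g),
\end{align*}
and the last one holds because $\eta=\alpha\xi+\beta$ on the chord. The formula follows at once for $x_1$, $x_3$, $\partial_{x_1}$ and $\partial_{x_2}$.

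For $x_2$ we compute
$$
R_{s+1}(\eta g)=\partial_\beta^{\,s+3}\big(\alpha J(\xi g)+\beta J(g)\big)=(\alpha\partial_\alpha+\beta\partial_\beta+s+3)\,R_s(g).
$$
For $\partial_{x_3}$ we write $\xi\partial_\xi g+\eta\partial_\eta g=\partial_\xi(\xi g)+\partial_\eta(\eta g)-2g$. The identities above give
$$
J(\xi\partial_\xi g+\eta\partial_\eta g)=(\beta\partial_\beta-1)J(g),
$$
and therefore
$$
R_{s-1}\big((s-\xi\partial_\xi-\eta\partial_\eta)g\big)=\partial_\beta^{\,s+1}(s+1-\beta\partial_\beta)J(g)=-\beta\,R_s(g).
$$
This settles all six cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $P\in D(V)$ have weight $m$, and let $k\geq m$ be a bound for the orders of $P$ and $\widehat P$. Let $s$ be an integer with $s\geq k$ and $s-e\geq k+1$. By Lemma \ref{lemma:blowup}(a) and \eqref{eqn:dualcondition} it suffices to show that
\begin{equation} \label{eqn:equivalence}
P_s(u^{s-e}\sO)\subset u^{s-m-e}\sO\quad\Longleftrightarrow\quad\widehat P_{-s-3}(t^c\check\sO)\subset t^c\check\sO.
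\end{equation}
Recall that $c=-e-\frac32$. The injectivity in Lemma \ref{lemma:leading} shows that for $g\in\sO$
\begin{equation} \label{eqn:strict}
R_{s-m}(g)\in t^c\check\sO\quad\Longleftrightarrow\quad g\in u^{s-m-e}\sO,
\end{equation}
and the surjectivity shows that
\begin{equation} \label{eqn:dense}
t^c\check\sO=R_s(u^{s-e}\sO)+t^{c+k}\check\sO.
\end{equation}

By \eqref{eqn:strict} and Lemma \ref{lemma:intertwine}, the left hand side of \eqref{eqn:equivalence} holds if and only if $\widehat P_{-s-3}$ maps $R_s(u^{s-e}\sO)$ to $t^c\check\sO$. This operator is holomorphic of order at most $k$, so it always maps $t^{c+k}\check\sO$ to $t^c\check\sO$. Now \eqref{eqn:equivalence} follows from \eqref{eqn:dense}.
\end{proof}

\section{Proof of the main result}

We keep the Setup \ref{setup:cubic}. Choose a flex as the origin of the group law on $Z$, and consider the abelian surface
$$
A:=\{(z_1,z_2,z_3)\in Z^3\ |\ z_1+z_2+z_3=0\}\simeq Z^2.
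$$
The group $W=\mathfrak S_3$ permutes the coordinates. The quotient map is the morphism $A\to\mathbf P(V^*)$ that sends a triple to the line cutting it out on $Z$. Let $N$ be the pull-back of $\sO(1)$, an ample line bundle on $A$. The complement of the zero section in $N^{-1}$ is
$$
Y=A\times_{\mathbf P(V^*)}(V^*\setminus0).
$$
The projection $q\colon Y\to V^*\setminus0$ is $\C^*$-equivariant, and it is the quotient by $W$. It is \'etale outside the three irreducible divisors $\{z_i=z_j\}$, which are permuted transitively by $W$.

With the Notation \ref{notation:local}, let $y_0\in Y$ be the point over $(0,1,0)$ with $z_1=z_2=z_0$. The map
$$
(\alpha,r)\mapsto\big(\xi(r,\alpha),\ \xi(-r,\alpha)\big)
$$
has invertible differential at the origin. If we take its components as the $\xi$-coordinates of $z_1$ and $z_2$, we obtain local coordinates $(\alpha,r,p_2)$ at $y_0$. By \eqref{eqn:morse} the map $q$ is given by
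\begin{equation} \label{eqn:doublecover}
t=r^2,
\end{equation}
and the transposition exchanging $z_1$ and $z_2$ acts by $r\mapsto-r$.

\begin{theorem} \label{thm:dual}
In the Setup \ref{setup:cubic} we have $B^*_m=0$ for $m<0$ and $B^*_0=\C[\theta^*]$. For $m=12\,|e+2|+1$ the $\C[\theta^*]$-module $B^*_m$ is not finitely generated.
\end{theorem}

\begin{proof}
\emph{Step 1. Symbols lift to $Y$.} Let $Q\in B^*_m$ be a nonzero operator of order $k$. Over the \'etale locus of $q$ its principal symbol lifts to a nonzero $W$-invariant section $\phi$ of $S^kT_Y$. We claim that $\phi$ has no pole. By $W$-invariance it suffices to check this at $y_0$.

Consider the expansion \eqref{eqn:expansion} of $Q$ with respect to $t$ and $z=(\alpha,p_2)$. By \eqref{eqn:doublecover} we have $\vartheta=\frac12r\partial_r$. The sum of the terms with $l\leq0$ is a polynomial in $\vartheta,\partial_\alpha,\partial_{p_2}$ with holomorphic coefficients, so it lifts to a holomorphic operator.

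Now let $l\geq1$. Since $t^{-c}Qt^c$ is holomorphic and $c\notin\Z$, Lemma \ref{lemma:exponents}(c) shows that $q_l$ is divisible by a monic polynomial in $\vartheta$ of degree at least $2l$. Hence the $k$-th order symbol of $q_l(\vartheta)$ is divisible by the $2l$-th power of the symbol of $r\partial_r$, and in particular by $r^{2l}=t^l$. Thus the $k$-th order symbol of $t^{-l}q_l(\vartheta)$ is holomorphic at $y_0$, which proves the claim.

\emph{Step 2. Weights $m\leq0$.} By Step 1 we can view $\phi$ as a nonzero regular function of weight $m$ on $T^*Y$. Lemma \ref{lemma:cone}(a) gives $m\geq0$. If $m=0$, then $\phi=\lambda\mu^k$ for some $\lambda\in\C$. Since $\mu$ is the lift of the symbol of $\theta^*$, the operator $Q-\lambda(\theta^*)^k\in B^*_0$ has order less than $k$. By induction on the order we get $B^*_0=\C[\theta^*]$.

\emph{Step 3. Operators of large order.} The space $H^0(A,T_A)$ is the standard representation of $W$, so there is a nonzero $W$-invariant element $\kappa\in H^0(A,S^2T_A)$. The coordinate $p_1$ is a $W$-invariant section of $N$. For $j\geq1$ we apply Lemma \ref{lemma:cone}(b) to $p_1\kappa^j$ and average over $W$. We obtain a $W$-invariant operator $Q_j\in D(Y)$ of weight one that induces operators $N^s\to N^{s+1}$ of order exactly $2j$ for all $s\in\Z$.

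The operator $Q_j$ preserves $(q_*\sO_Y)^W$, so it descends to $V^*\setminus0$. By Fact \ref{fact:regular} it extends to an element of $D(V^*)$, which we still denote by $Q_j$. Near $y_0$ it also preserves the holomorphic functions that are odd in $r$, and these are the multiples of $t^{1/2}$ by holomorphic functions on $V^*$. Therefore
$$
\Delta^{-1/2}Q_j\Delta^{1/2}\in D(V^*).
$$
Set $\nu:=|c-\frac12|=|e+2|$. Then
$$
\Delta^{-c}\,(\Delta^\nu Q_j\Delta^\nu)\,\Delta^c=\Delta^{\nu-c+1/2}\,\big(\Delta^{-1/2}Q_j\Delta^{1/2}\big)\,\Delta^{\nu+c-1/2},
$$
and both outer exponents are nonnegative integers. Hence $\Delta^\nu Q_j\Delta^\nu$ belongs to $B^*_{12\nu+1}$ for every $j$.

Multiplying a homogeneous operator $Q$ by a polynomial in $\theta^*$ multiplies each $Q_\sigma$ by a scalar. Thus the order of $Q_\sigma$ is bounded when $Q$ runs through a finitely generated $\C[\theta^*]$-module. Yet $(\Delta^\nu Q_j\Delta^\nu)_\sigma$ has order $2j$ for $\sigma\in\Z$. Therefore $B^*_{12\nu+1}$ is not finitely generated.
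\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
By Proposition \ref{prop:key} and Theorem \ref{thm:dual} we have $B_m=0$ for $m<0$. Lemma \ref{lemma:blowup}(b) then gives
$$
D(X,L)=B\simeq B^*,
$$
which is the isomorphism \eqref{eqn:intro}. By Theorem \ref{thm:dual} the algebra $B^*$ satisfies the assumptions of Lemma \ref{lemma:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The product $M:=X\times\PP^{n-3}$ is a rational Fano manifold, and every line bundle on $M$ is of the form $L\boxtimes\sO(d)$. By the K\"unneth formula its ring of differential operators is $R\otimes_\C R'$, where $R=D(X,L)$ and $R'=D(\PP^{n-3},\sO(d))$.

A strictly increasing chain of two-sided ideals of $R$ remains strictly increasing after tensoring with $R'$. Moreover any finite subset of $R\otimes R'$ lies in $R_1\otimes R'$ for some finitely generated subalgebra $R_1\subset R$. By Theorem \ref{thm:threefold} we have $R_1\neq R$, so this subset does not generate $R\otimes R'$.
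\end{proof}

\begin{thebibliography}{BGG72}

\bibitem[BB81]{BB81}
A.~Beilinson and J.~Bernstein, \emph{Localisation de $\mathfrak g$-modules}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 15--18.

\bibitem[BEG03]{BEG03}
Yu.~Berest, P.~Etingof, and V.~Ginzburg, \emph{Cherednik algebras and differential operators on quasi-invariants}, Duke Math. J. \textbf{118} (2003), 279--337.

\bibitem[BGG72]{BGG72}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand, \emph{Differential operators on a cubic cone}, Russian Math. Surveys \textbf{27} (1972), 169--174.

\bibitem[BL04]{BL04}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second ed., Grundlehren Math. Wiss., vol. 302, Springer, Berlin, 2004.

\bibitem[Bry86]{Bry86}
J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

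\bibitem[DH26]{DH26}
F.~A. Denisi and A.~H\"oring, \emph{Canonical extensions of ruled surfaces over elliptic curves}, arXiv preprint, October 2026.

\bibitem[Loo76]{Loo76}
E.~Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976), 17--32.

\bibitem[MM81]{MM81}
S.~Mori and S.~Mukai, \emph{Classification of Fano $3$-folds with $B_2\geq2$}, Manuscripta Math. \textbf{36} (1981), 147--162.

\bibitem[MR87]{MR87}
J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian rings}, Wiley, Chichester, 1987.

\bibitem[Mus94]{Mus94}
I.~M. Musson, \emph{Differential operators on toric varieties}, J. Pure Appl. Algebra \textbf{95} (1994), 303--315.

\end{thebibliography}

\end{document}
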